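# The local unconditional constants of the James spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast unconditionality fails in the James space. The span of the first $n$ unit vectors has unconditional basis constant, and Gordon–Lewis local unconditional constant, of exact order
$$\sqrt{\frac{\log n\,\log\log n}{\log\log\log n}}.$$
The previous lower bound, due to Towsner, was of inverse Ackermann type. We also find the exact order for every James space $J_p$, $1<p<\infty$. It takes different forms for $p<2$, $p=2$ and $p>2$.

## 1. Introduction

Scalars are real, $1<p<\infty$, and $1/p+1/p'=1$. The James space $J_p$ consists of the null sequences $x$ with
$$\|x\|=\sup_{t_0<\dots<t_k}\Big(\sum_{j=1}^k|x(t_j)-x(t_{j-1})|^p\Big)^{1/p}<\infty .$$
For $p=2$ this norm is within a factor $\sqrt2$ of James's cyclic norm [7]. Let $J_p^n$ be the span of the first $n$ unit vectors.

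For a finite-dimensional space $X$, let $\operatorname{ubc}(X)$ be the infimum of the unconditional constants of its bases. Let $\operatorname{lust}(X)$ be the infimum of the numbers $\Lambda$ for which there is a finite representation
$$\mathrm{Id}_X=\sum_\iota\phi_\iota\otimes f_\iota,\qquad \max_{\pm}\Big\|\sum_\iota\pm\,\phi_\iota\otimes f_\iota\Big\|\le\Lambda, \tag{1.1}$$
with $\phi_\iota\in X^*$ and $f_\iota\in X$. This is the local unconditional constant of Gordon and Lewis [6]. It measures how well $\mathrm{Id}_X$ factors through a Banach lattice [4]. Clearly $\operatorname{lust}(X)\le\operatorname{ubc}(X)$.

### Previous results

It is classical that $J_2$ fails local unconditional structure, so these constants tend to infinity for $J_2^n$. The proof combines results of Figiel, Johnson and Tzafriri (see [4, 10]) and gives no rate. Johnson [8] cited this as a theorem whose only known proof used ultraproducts.

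Towsner [12] extracted a rate from that proof. He showed that $\operatorname{ubc}(J_2^n)>B$ once $n>f_\omega(2^{29}B^4+5)$, where $f_\omega$ grows like the Ackermann function. To our knowledge this is the best previous lower bound.

The usual tool for such estimates, the Gordon–Lewis inequality, cannot give an unbounded lower bound here, because Pisier [11] proved that $J_2^*$ has the Gordon–Lewis property. The Kalton–Peck space presents the same obstacle. For its sections, Gordon, Junge, Meyer and Reisner [5] found the order $\log n$. Their proof uses an unconditional decomposition into two-dimensional spaces, which $J_2$ does not have.

### The result

The symbols $\lesssim$ and $\asymp$ hide constants depending only on $p$.

**Theorem.** *For $1<p<\infty$ and $n\ge100$,*
$$
\operatorname{lust}(J_p^n)\asymp\operatorname{ubc}(J_p^n)\asymp
\begin{cases}
(\log n)^{1/p}, & 1<p<2,\\[6pt]
\left(\dfrac{\log n\,\log\log n}{\log\log\log n}\right)^{1/2}, & p=2,\\[10pt]
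\left(\dfrac{\log n}{\log\log n}\right)^{1/p'}, & 2<p<\infty .
\end{cases}
$$

Inverting the case $p=2$ gives the true size of the threshold studied in [12].

**Corollary.** *Let $K(B)$ be the least $K$ such that $\operatorname{ubc}(J_2^n)>B$ for all $n\ge K$. Then, as $B\to\infty$,*
$$\log K(B)\asymp \frac{B^2\log\log B}{\log B}.$$

Since $J_p^n$ is $1$-complemented in $J_p$, the lower bounds also hold for every finite-dimensional space $F$ with $J_p^n\subset F\subset J_p$.

The upper bounds come from an explicit basis (§2). For the lower bounds we test an arbitrary representation (1.1) against random Hölder functions built on random Cantor-type measures (§§3–6). The only non-elementary results used are Khintchine's inequality and, for $p>2$, Paley's square function inequality for the Haar system.

### Notation

Reversing the order of coordinates, we identify $J_p^n$ with the space of functions $x$ on $\{0,\dots,n\}$ with $x(0)=0$. Put $\Omega=\{1,\dots,n\}$. For an integer interval $I=(a,b]\subset\Omega$, possibly empty, write $x[I]=x(b)-x(a)$. Then
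$$\|x\|^p=\sup_{\mathcal I}\sum_{I\in\mathcal I}|x[I]|^p ,$$
where $\mathcal I$ ranges over families of disjoint intervals.

Restriction to an initial segment and extension by a constant are contractions. Hence $\operatorname{lust}(J_p^n)$ is nondecreasing in $n$. It therefore suffices to prove the lower bounds for $n=m^L$, with $m$ fixed and $L$ large.

We give $\Omega$ the uniform probability measure, written $|A|$, and write $\langle u\rangle_A=|A|^{-1}\int_Au$. When $n=m^L$, we let $\mathcal D$ be the tree of $m$-adic subintervals of $\Omega$, and $\ell(Q)$ the generation of $Q\in\mathcal D$. Thus $|Q|=m^{-\ell(Q)}$ and $0\le\ell(Q)\le L$. Inclusions need not be strict.

## 2. The upper bounds

A finite list of intervals that covers each point at most $D$ times splits into $D$ disjoint families: colour the intervals greedily in order of their left endpoints. For such a list,
$$\sum_I|x[I]|^p\le D\|x\|^p. \tag{2.1}$$

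The next basis is a base-$m$ version of Fenwick's scheme for storing partial sums [3].

**Proposition 2.1.** *If $m\ge2$ and $h$ are integers with $m^h>n$, then*
$$\operatorname{ubc}(J_p^n)\le h^{1/p'}+2(mh)^{1/p}+h^{1/p}\Big(\sum_{i=1}^h i^{-p'/p}\Big)^{1/p'}.$$

*Proof.* For $v\in\Omega$, obtain $\pi(v)$ by replacing the lowest nonzero base-$m$ digit of $v$ by $0$. The functionals $x\mapsto x(v)-x(\pi(v))$ form a triangular system, so they are the coordinates of a basis. Let $\|x\|=1$, and let $\tilde x$ be obtained from $x$ by changing the signs of some of these coordinates.

Put $t^{(k)}=m^k\lfloor t/m^k\rfloor$ and $E_k(t)=(t^{(k+1)},t^{(k)}]$ for $0\le k<h$. These intervals partition $(0,t]$, and each nonempty one has the form $(\pi(v),v]$.

For a nonempty interval $I=(s,t]$, let $\kappa$ be the highest digit position at which $s$ and $t$ differ. Since $E_k(s)=E_k(t)$ for $k>\kappa$,
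$$|\tilde x[I]|\le\sum_{k<\kappa}|x[E_k(t)]|+\Big(|x[E_\kappa(s)]|+|x[E_\kappa(t)]|\Big)+\sum_{i=1}^{\kappa}|x[E_{\kappa-i}(s)]|.$$
We bound the $\ell_p$-norm of each of the three terms as $I$ ranges over a disjoint family $\mathcal I$.

In the first term there are at most $h$ intervals, all disjoint and contained in $I$. By Hölder's inequality it contributes at most $h^{1/p'}$.

In the second term, both intervals lie in $(a,a+m^{\kappa+1}]$, where $a=t^{(\kappa+1)}$. Fewer than $m$ members of $\mathcal I$ share a given pair $(\kappa,a)$, since each of them contains a point $a+jm^\kappa$ with $1\le j<m$. By (2.1) this term contributes at most $2(mh)^{1/p}$.

For the third term, fix $u\in\Omega$. For $v\ge u$, let $\rho(v)$ be the highest position at which $v$ and $u-1$ differ. The function $\rho$ is nondecreasing, with values in $[0,h-1]$. If $u\in E_{\kappa-i}(s)$ with $i\geq1$, then $\rho(s)=\kappa-i$ and $\rho(t)=\kappa$, so $i=\rho(t)-\rho(s)$. As $\mathcal I$ is disjoint,
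$$\sum_{I\in\mathcal I}\sum_{i=1}^{\kappa} i\,1_{E_{\kappa-i}(s)}(u)\le h .$$
By (2.1), $\sum_I\sum_i i\,|x[E_{\kappa-i}(s)]|^p\le h$. Hölder's inequality in $i$ now gives the third term of the asserted bound. ∎

Take $h$ minimal, and choose $m$ as follows for large $n$.

- For $p<2$, take $m=2$. The series converges, and the bound is $\lesssim(\log n)^{1/p}$.
- For $p=2$, take $m=\lceil\log\log n\rceil$. Then $h\asymp\log n/\log\log\log n$, and the bound is $\lesssim\sqrt{h\log\log n}$.
- For $p>2$, take $m=\lceil(\log n)^{(p-2)/2}\rceil$. Then $h\asymp\log n/\log\log n$ and $m\lesssim h^{p-2}$, so the bound is $\lesssim h^{1/p'}$.

These are the upper bounds in the Theorem.

## 3. Testing a representation of the identity

From now on, fix a representation (1.1) for $X=J_p^n$. Write
$$\phi_\iota(x)=\langle g_\iota,dx\rangle,\qquad\text{where}\quad \langle g,dx\rangle=\sum_{s\in\Omega}g(s)\big(x(s)-x(s-1)\big).$$
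Applying (1.1) to $x=1_{[s,n]}$ gives
$$\sum_\iota g_\iota(s)f_\iota(t)=1_{\{s\le t\}}. \tag{3.1}$$

For a nonnegative expression $\Phi=\Phi(f,g)$ define
$$\operatorname{cost}(\Phi)=\frac1\Lambda\sum_\iota\Phi(f_\iota,g_\iota).$$
Cost is monotone and additive, and it commutes with expectations. Choosing the signs in (1.1) gives
$$\operatorname{cost}\big(|\langle g,dx\rangle|\,|y(f)|\big)\le\|x\|\,\|y\|\qquad(x\in X,\ y\in X^*). \tag{3.2}$$
In particular, $\operatorname{cost}(|g(s)|\,|f[I]|)\le1$.

In each range of $p$ we will find an expression whose cost is $\gtrsim L/\Lambda$ by (3.1), and bound that cost from above by (3.2). Stopping times used in pointwise estimates may depend on $(f,g)$. The measures and intervals used as tests never do.

The basic test is a random Faber–Schauder series. Its Hölder continuity goes back to Ciesielski [1]. Given a probability measure $\nu$ on $\Omega$, put $F(t)=\nu((0,t])$. For $g:\Omega\to\mathbb R$, define $G$ on $(0,1]$ by $G=g(s)$ on $(F(s-1),F(s)]$.

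**Lemma 3.1.** *Let $\mathcal I$ be a disjoint family of intervals, let $\beta_I\ge0$, and put $Y(f)=(\sum_{I\in\mathcal I}\beta_I^2f[I]^2)^{1/2}$.*

*(a) If $p\ge2$, then for every positive measure $\nu$ on $\Omega$,*
$$\operatorname{cost}\big(\|g\|_{L_p(\nu)}Y(f)\big)\lesssim\nu(\Omega)^{1/p}\|\beta\|_{p'}.$$

*(b) If $p<2$ and $\nu$ is a probability measure, then*
$$\operatorname{cost}\Big(\Big(\sum_D|D|^{2/p}\langle G\rangle_D^2\Big)^{1/2}Y(f)\Big)\lesssim\|\beta\|_{p'},$$
*where $D$ ranges over the dyadic subintervals of $(0,1]$.*

*Proof.* By homogeneity we may assume $\nu(\Omega)=1$. Let $h_D$ be the Haar function with values $\pm1$ on $D$. With independent random signs, put
$$W(u)=\varepsilon_0u+\sum_D\varepsilon_D|D|^{-1/p'}\int_0^uh_D .$$
The sum of the terms with $|D|=2^{-j}$ is bounded by $2^{-j/p}$ and is $2^{j/p'}$-Lipschitz. Summing over $j$ gives $|W(u)-W(v)|\lesssim|u-v|^{1/p}$. Thus $x=W\circ F$ satisfies $|x[I]|^p\lesssim\nu(I)$, and so $\|x\|\lesssim1$.

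Put $a_0=\int G$ and $a_D=|D|^{-1/p'}\int Gh_D$. Then
$$\langle g,dx\rangle=\varepsilon_0a_0+\sum_D\varepsilon_Da_D.$$
With further independent signs, the functional $y(f)=\sum_I\varepsilon'_I\beta_If[I]$ has norm at most $\|\beta\|_{p'}$. Averaging (3.2) and using Khintchine's inequality twice gives
$$\operatorname{cost}\big(\|a\|_2\,Y(f)\big)\lesssim\|\beta\|_{p'}.$$

It remains to compare the expressions in (a) and (b) with $\|a\|_2$. We have $G=a_0+\sum_Da_D|D|^{-1/p}h_D$. For $p\ge2$, Paley's inequality and the triangle inequality in $L_{p/2}$ give
$$\|g\|_{L_p(\nu)}^2=\|G\|_p^2\lesssim\Big\|a_0^2+\sum_Da_D^2|D|^{-2/p}1_D\Big\|_{p/2}\le\|a\|_2^2 .$$
For $p<2$, put $\tau=2/p-1>0$. By orthogonality,
$$\sum_{|D|=2^{-l}}|D|^{2/p}\langle G\rangle_D^2=2^{-l\tau}\Big(a_0^2+\sum_{j<l}2^{j\tau}\sum_{|D|=2^{-j}}a_D^2\Big).$$
The sum over $l$ is $\lesssim\|a\|_2^2$. ∎

For a nonempty set $A\subset\Omega$ and an integer $M\geq1$, put
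$$N_M(f,A)=\mathbb E\max_{j\le M}|f(t_j)|,$$
where $t_1,\dots,t_M$ are independent and uniform in $A$.

**Lemma 3.2.** *Let $p\ge2$, let $\nu$ be a probability measure, and let $A_1,\dots,A_r\subset\Omega$ be nonempty. Then*
$$\operatorname{cost}\Big(\|g\|_{L_p(\nu)}\Big(\sum_{i\le r}N_M(f,A_i)^2\Big)^{1/2}\Big)\lesssim(rM)^{1/p'}\log(2rM).$$

*Proof.* Put $N=rM$ and sample $M$ points from each $A_i$. By Jensen's inequality, the second factor is at most $\mathbb E(\sum_{j\le N}f(t_j)^2)^{1/2}$. So it suffices to treat fixed points $0=t_0\le t_1\le\dots\le t_N$.

We use the Rademacher–Menshov decomposition. Let $\mathcal I_k$ consist of the disjoint intervals $(t_{(a-1)2^k},t_{a2^k}]$ with $1\le a\le N/2^k$. The binary expansion of $j$ partitions $(0,t_j]$ using at most one interval from each $\mathcal I_k$. Each interval of $\mathcal I_k$ is used by at most $2^k$ values of $j$. Hence
$$\Big(\sum_jf(t_j)^2\Big)^{1/2}\le\sum_{2^k\le N}2^{k/2}\Big(\sum_{I\in\mathcal I_k}f[I]^2\Big)^{1/2}.$$
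By Lemma 3.1(a), the $k$th term contributes cost $\lesssim2^{k/2}(N/2^k)^{1/p'}\le N^{1/p'}$. ∎

Say that $u$ is **$M$-spread on $A$** if
$$\int_E|u|\le\frac12\int_A|u|\qquad\text{whenever }E\subset A\text{ and }|E|\le|A|/M.$$

**Lemma 3.3.** *Let $M\ge12$ and $c\in\mathbb R$. If $f-c$ is not $M$-spread on $A$, then*
$$\langle|f-c|\rangle_A\le24\,N_M(f,A)/M.$$

*Proof.* Put $u=f-c$, and let $E$ witness the failure. Considering the events that exactly one sample point lies in $E$, we get
$$N_M(u,A)\ge M\cdot\tfrac12\langle|u|\rangle_A(1-1/M)^{M-1}\ge\tfrac M6\langle|u|\rangle_A .$$
On the other hand, $|c|\le\langle|f|\rangle_A+\langle|u|\rangle_A$, so $N_M(u,A)\le2N_M(f,A)+\langle|u|\rangle_A$. Combine the two bounds, using $M/6-1\ge M/12$. ∎

## 4. The lower bound for $1<p<2$

Fix $m=2^r+1$ so large that $\theta=(m-1)^{1/p'}\ge4$, and let $n=m^L$. In this section $P$ and $R$ range over $\mathcal D$.

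For each non-singleton $R$, independently choose one of its children $R_1,\dots,R_m$ uniformly at random, and call it $I_R$. An interval *survives* if it is contained in no $I_R$. Let $\nu$ be the uniform probability measure on the surviving points. Then $\mathbb E\nu$ is the uniform measure on $\Omega$.

A surviving $P$ has $\nu(P)=(m-1)^{-\ell(P)}$, and it corresponds under $F$ to a dyadic interval of that length. The intervals $I_R$ with $R$ surviving are disjoint. Put
$$H=\Big(\sum_P\theta^{2\ell(P)}\Big|\int_Pg\,d\nu\Big|^2\Big)^{1/2},\qquad
Y=\Big(\sum_{\substack{R\text{ survives}\\ \ell(R)<L}}\theta^{-2\ell(R)}f[I_R]^2\Big)^{1/2}.$$
The coefficients in $Y$ satisfy $\sum_R\theta^{-p'\ell(R)}=\sum_R\nu(R)=L$. Lemma 3.1(b) therefore gives
$$\operatorname{cost}\big(\mathbb E(HY)\big)\lesssim L^{1/p'},\qquad \operatorname{cost}\big(|f[\Omega]|\,\mathbb EH\big)\lesssim1. \tag{4.1}$$

For each $k\ge1$, the Cauchy–Schwarz inequality gives
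$$HY\ge4^k\sum_{\ell(R)<L}|f[I_R]|\max_{\substack{P\subset R\\ \ell(P)=\ell(R)+k}}\Big|\int_Pg\,d\nu\Big|.$$
Here non-surviving $R$ contribute zero, and an empty maximum is zero. If $P\subset R\setminus R_j$, then
$$\mathbb E\Big[\int_Pg\,d\nu\ \Big|\ I_R=R_j\Big]=\frac m{m-1}\int_Pg.$$
So by Jensen's inequality,
$$\mathbb E(HY)\ge\frac{4^k}m\sum_{\ell(R)<L}\sum_{j=1}^m|f[R_j]|\max_{\substack{P\subset R\setminus R_j\\ \ell(P)=\ell(R)+k}}\Big|\int_Pg\Big|. \tag{4.2}$$

Define
$$\gamma(R)=\max_{P\subset R}2^{\ell(P)-\ell(R)}\Big|\int_Pg\Big|,\qquad \Psi(R)=|f[R]|\,\gamma(R),$$
and, for non-singleton $R$,
$$\Theta(R)=\sum_j|f[R_j]|\max_{i\ne j}\gamma(R_i).$$
Multiplying (4.2) by $2^{-k}$ and summing over $k$ shows that $\sum_R\Theta(R)\lesssim\mathbb E(HY)$. Jensen's inequality also gives $\gamma(\Omega)\le\mathbb EH$.

Let $j_0$ maximize $\gamma(R_j)$. We have $\gamma(R_{j_0})\le\gamma(R)/2$ and $|f[R_{j_0}]|\le|f[R]|+\sum_{j\ne j_0}|f[R_j]|$. Therefore
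$$\sum_j\Psi(R_j)\le\gamma(R_{j_0})\Big(|f[R]|+2\sum_{j\ne j_0}|f[R_j]|\Big)\le\tfrac12\Psi(R)+2\Theta(R).$$
Summing over non-singleton $R$ and rearranging gives
$$\sum_{R\ne\Omega}\Psi(R)\le\Psi(\Omega)+4\sum_R\Theta(R).$$

By (4.1), the right side has cost $\lesssim L^{1/p'}$. By (3.1), $\sum_\iota f_\iota[R]\int_Rg_\iota=|R|$, so the left side has cost at least $L/\Lambda$. Hence $\Lambda\gtrsim L^{1/p}$. ∎

## 5. The lower bound for $p>2$

In this section and the next, $n=4^L$. A non-singleton $Q\in\mathcal D$ has children $Q_0,Q_1,Q_2,Q_3$, listed from left to right. Put
$$\Delta_Qf=|\langle f\rangle_{Q_1}-\langle f\rangle_{Q_3}|,\qquad \Delta'_Qg=|\langle g\rangle_{Q_0}-\langle g\rangle_{Q_2}|.$$
Sums involving these quantities run over non-singletons. By (3.1),
$$\sum_\iota\big(\langle f_\iota\rangle_{Q_1}-\langle f_\iota\rangle_{Q_3}\big)\big(\langle g_\iota\rangle_{Q_0}-\langle g_\iota\rangle_{Q_2}\big)=1-0-1+1=1.$$
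Thus
$$\operatorname{cost}(\Delta_Qf\,\Delta'_Qg)\ge1/\Lambda. \tag{5.1}$$
The functions $1_{Q_1}-1_{Q_3}$ and $1_{Q_0}-1_{Q_2}$ are mutually orthogonal. Bessel's inequality therefore gives, for $P\in\mathcal D$,
$$\sum_{Q\subset P}|Q|\big((\Delta_Qu)^2+(\Delta'_Qu)^2\big)\le8\int_Pu^2. \tag{5.2}$$

We begin with a standard sparse domination argument (cf. [9]). Fix $f$ and $g$. The *stopping children* of $P\in\mathcal D$ are the maximal $P'\in\mathcal D$ contained in $P$ such that
$$\langle|f|\rangle_{P'}>4\langle|f|\rangle_P\quad\text{or}\quad\langle|g|\rangle_{P'}>4\langle|g|\rangle_P.$$
Their total measure is at most $|P|/2$. Let $\mathcal S$ consist of $\Omega$ and its iterated stopping children.

Replace $f$ and $g$ by their averages on each stopping child of $P$. The new functions are bounded on $P$ by $16\langle|f|\rangle_P$ and $16\langle|g|\rangle_P$. The values $\Delta_Qf$ and $\Delta'_Qg$ are unchanged for every $Q\subset P$ that lies in no stopping child. Applying (5.2) and Cauchy–Schwarz to these $Q$, for each $P\in\mathcal S$, gives
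$$\sum_Q|Q|\,\Delta_Qf\,\Delta'_Qg\lesssim\sum_{P\in\mathcal S}|P|\,\langle|f|\rangle_P\langle|g|\rangle_P . \tag{5.3}$$

Let $M=\lceil L^{2p}\rceil$ and $k=\lceil\log_2M\rceil$. By Lemma 3.3, the terms on the right for which $f$ is not $M$-spread on $P$ have sum at most
$$\frac{24}M\sum_{P\in\mathcal D}|P|\,N_M(f,P)\langle|g|\rangle_P .$$
By Lemma 3.2, this has cost $\lesssim LM^{-1/p}\log M\lesssim1$.

For each remaining $P\in\mathcal S$, let $E_P$ be the set of points of $P$ that lie in at most $k$ members of $\mathcal S$ contained in $P$. Then $|P\setminus E_P|\le2^{-k}|P|\le|P|/M$, so $\int_P|f|\le2\int_{E_P}|f|$. A point lies in at most $k$ of the sets $E_P$, as one sees by considering the largest such $P$. By Hölder's inequality, the remaining terms have sum at most
$$2k^{1/p'}\int|f(t)|\Big(\sum_{P\in\mathcal D:\ t\in P}\langle|g|^p\rangle_P\Big)^{1/p}dt .$$
The last factor is $\|g\|_{L_p(\nu_t)}$ for a measure $\nu_t$ of mass $L+1$. By Lemma 3.1(a), applied to the single interval $(0,t]$, this expression has cost $\lesssim k^{1/p'}L^{1/p}$.

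Now (5.1) and (5.3) give $L/\Lambda\lesssim(\log L)^{1/p'}L^{1/p}$. That is, $\Lambda\gtrsim(L/\log L)^{1/p'}$. ∎

## 6. The lower bound for $p=2$

We keep the notation of §5. Inequalities (5.1) and (5.2) do not depend on $p$. Put
$$Q^e=Q_0\cup Q_2,\qquad Q^o=Q_1\cup Q_3.$$

### 6.1. Two martingale estimates

The members of $\mathcal D$, together with the sets $Q^e$ and $Q^o$, form a binary tree $\mathcal B$. Each non-singleton $A\in\mathcal B$ splits into two halves of equal measure. Let $\delta_Au$ be the absolute difference of the averages of $u$ over these halves. Thus $\delta_{Q^o}=\Delta_Q$ and $\delta_{Q^e}=\Delta'_Q$.

The next proof combines an entropy estimate with the stopping-time argument for tent space duality of Coifman, Meyer and Stein [2].

**Lemma 6.1.** *Let $M\ge2$. Let $\mathcal A\subset\mathcal B$ be a family of non-singletons on each of which $u$ is $M$-spread. Then, for all $\beta_A\ge0$,*
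$$\sum_{A\in\mathcal A}|A|\,\beta_A\,\delta_Au\lesssim\sqrt{\log M}\int|u|\Big(\sum_{A\in\mathcal A}\beta_A^21_A\Big)^{1/2}.$$

*Proof.* For non-singleton $B\in\mathcal B$ put $\alpha_B=\delta_Bu/\langle|u|\rangle_B$, with $0/0=0$. Let $K=32(1+\log(2M))$ and
$$E_A=\Big\{t\in A:\sum_{B:\ t\in B\subset A}\alpha_B^2\le K\Big\}.$$
We claim that
$$\int_{E_A}|u|\ge\frac14\int_A|u|\qquad(A\in\mathcal A). \tag{6.1}$$

We may normalize so that $\langle|u|\rangle_A=1$. Descend the tree from $A$, stopping on reaching a set $B$ with $\langle|u|\rangle_B>M$ or a singleton. The average of $|u|$ on every stopping set is at most $2M$. The union $Z$ of the stopping sets with average greater than $M$ satisfies $|Z|\le|A|/M$. Hence $\int_Z|u|\le\frac12\int_A|u|$.

Let $\mathcal T$ be the family of sets visited strictly before stopping. The function $\varphi(z)=z\log z$ satisfies
$$\frac{\varphi(a)+\varphi(b)}2-\varphi\Big(\frac{a+b}2\Big)\ge\frac{(a-b)^2}{4(a+b)}\qquad(a,b\ge0).$$
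After scaling, this is the inequality $\varphi(1+z)+\varphi(1-z)\ge z^2$ for $|z|\le1$, which follows by differentiating twice. Let $v$ be the positive or the negative part of $u$. Telescoping, and using $-\varphi\le1/e$, we get
$$\sum_{B\in\mathcal T}|B|\frac{(\delta_Bv)^2}{8\langle v\rangle_B}\le|A|\big(\langle v\rangle_A\log(2M)+1/e\big).$$
By Cauchy–Schwarz,
$$\frac{(\delta_Bu)^2}{\langle|u|\rangle_B}\le\frac{(\delta_Bu^+)^2}{\langle u^+\rangle_B}+\frac{(\delta_Bu^-)^2}{\langle u^-\rangle_B}.$$
It follows that
$$\int_A|u|\sum_{B\in\mathcal T}\alpha_B^21_B\le\frac K4\int_A|u|.$$
For $t\in A\setminus Z$, every non-singleton $B\subset A$ containing $t$ belongs to $\mathcal T$. Markov's inequality now proves (6.1).

For every $t$ we have $\sum_{A\in\mathcal A:\,t\in E_A}\alpha_A^2\le K$, by considering the largest such $A$. By (6.1) and Cauchy–Schwarz,
$$\sum_{A\in\mathcal A}\alpha_A\beta_A\int_A|u|\le4\int|u|\sum_{A\in\mathcal A}\alpha_A\beta_A1_{E_A}\le4\sqrt K\int|u|\Big(\sum_{A\in\mathcal A}\beta_A^21_A\Big)^{1/2}.$$
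The left side is the sum in the statement. ∎

**Lemma 6.2.** *Let $P\in\mathcal D$ satisfy $\langle g^2\rangle_P^{1/2}\le2L\langle|g|\rangle_P$. Then*
$$\int_P\Big(\sum_{Q\subset P}(\Delta'_Qg)^21_Q\Big)^{1/2}\lesssim\log L\int_P|g|.$$

*Proof.* Normalize so that $\langle|g|\rangle_P=1$, and call the square function $T$. By (5.2), $|\{T>z\}|\lesssim L^2|P|/z^2$.

For $z\ge1$, replace $g$ by its average on each maximal $4$-adic subinterval of $P$ on which the average of $|g|$ exceeds $z$. These intervals have total measure at most $|P|/z$, and $T$ is unchanged outside them. The new function $\tilde g$ satisfies $\int_P\tilde g^2\le4z|P|$. So (5.2) also gives $|\{T>z\}|\lesssim|P|/z$.

It remains to integrate $\min(1,1/z,L^2/z^2)$ over $z>0$. ∎

### 6.2. A random cascade

For $R=(a,b]\in\mathcal D$ and $Q\subset R$, put $d(Q,R)=\ell(Q)-\ell(R)+2$. For $t\in R$ define
$$w_R(t)=\min\big(|f(t)-f(a)|,\,|f(t)-f(b)|\big),\qquad
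S_R(t)=\Big(\sum_{Q\subset R}\frac{(\Delta'_Qg)^2}{d(Q,R)^2}\,1_{Q^o}(t)\Big)^{1/2}.$$

The following is the main estimate. Its proof uses a cascade in which mass skips $i$ generations with probability of order $i^{-2}$. The logarithmic divergence of the mean skip produces the factor $\log\log n$ in the Theorem.

**Proposition 6.3.**
$$\operatorname{cost}\Big(\sum_{R\in\mathcal D,\ R\ne\Omega}\int_Rw_RS_R\Big)\lesssim\sqrt{L\log L}.$$

*Proof.* **Step 1: construction.** We construct a random tree of *nodes* $P\in\mathcal D$ with masses $\mu_P>0$. We put $\mu_P=0$ if $P$ is not a node.

Let $\eta=(\sum_{j=1}^L1/j)^{-1}$. Choose $l\in\{0,\dots,L-1\}$ with probability $\eta/(l+1)$. The root is a uniformly random interval of generation $l$, and it has mass $1$.

At a node $P$ of generation $l<L$, make the following fresh random choices.

1. Choose $t\in P$ uniformly. For $1\le i\le L-l$, let $R^i$ be the interval of generation $l+i$ containing $t$.
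2. For each such $i$, independently choose $P^i$ uniformly among the three siblings of $R^i$.
3. Independently choose a side, left or right, each with probability $1/2$.

For $i\ge2$, put $q_i=i^{-2}$ if $P^i$ lies on the chosen side of $t$, and $q_i=0$ otherwise. Put
$$q_1=1-\sum_{i\ge2}q_i\ge2-\pi^2/6>1/3.$$
The offspring of $P$ are the intervals $P^i$ with $q_i>0$, and they receive masses $q_i\mu_P$. They are disjoint. The process ends at singletons, whose masses define a probability measure $\nu$. For every node $P$ we have $\nu(P)=\mu_P$.

Write $R^1=(a,b]$. Put $I_P=(t,b]$ if the chosen side is left, and $I_P=(a,t]$ if it is right. Then $I_P\subset P$, and $I_P$ meets no offspring of $P$. Consequently all the intervals $I_P$ are disjoint. Also
$$|f[I_P]|\ge w_{R^1}(t). \tag{6.2}$$

**Step 2: expected masses.** Each $P^i$ is uniformly distributed among the subintervals of $P$ of generation $l+i$. Conditional on $t$ and on all the $P^j$, the mean of $q_i$ is the deterministic number
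$$\bar q_{l,i}=\frac1{2i^2}\quad(i\ge2),\qquad \bar q_{l,1}=1-\sum_{i=2}^{L-l}\frac1{2i^2}.$$
This has two consequences.

First, by backward induction on the generation, the normalized measure generated from a node $P$ has expectation equal to the uniform measure on $P$. So, given the choices at the strict ancestors of $P$, the quantity
$$\bar g_P=\frac1{\mu_P}\int_Pg\,d\nu\quad\text{has conditional mean}\quad\langle g\rangle_P. \tag{6.3}$$

Second, $\mathbb E\mu_P=u_{\ell(P)}|P|$ for $\ell(P)<L$, where
$$u_0=\eta,\qquad u_l=\frac\eta{l+1}+\sum_{i=1}^l\bar q_{l-i,i}\,u_{l-i}.$$
For $l\ge1$,
$$\sum_{i=1}^l\bar q_{l-i,i}\ge1-\sum_{i>l}\frac1{2i^2}\ge1-\frac1{2l}\ge1-\frac1{l+1}.$$
By induction, $u_l\ge\eta$ for all $l<L$.

**Step 3: the test.** For a non-singleton node $P$, let
$$V_P^2=\sum_iq_i(\bar g_{P^i}-\bar g_P)^2,$$
the sum being over its offspring. Telescoping gives $\sum_P\mu_PV_P^2\le\|g\|_{L_2(\nu)}^2$. Put $\beta_P=\sqrt{\mu_P}/u_{\ell(P)}$. Summing over non-singleton nodes and using Cauchy–Schwarz,
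$$U:=\sum_P\frac{\mu_P}{u_{\ell(P)}}V_P\,|f[I_P]|\le\|g\|_{L_2(\nu)}\Big(\sum_P\beta_P^2f[I_P]^2\Big)^{1/2}.$$
Lemma 3.1(a) now gives
$$\operatorname{cost}(\mathbb EU)\lesssim\mathbb E\|\beta\|_2\le\Big(\sum_{l<L}\frac1{u_l}\Big)^{1/2}\le\sqrt{L/\eta}\lesssim\sqrt{L\log L}. \tag{6.4}$$

**Step 4: a lower bound for $\mathbb EU$.** We have
$$V_P^2=\sum_{i<j}q_iq_j(\bar g_{P^i}-\bar g_{P^j})^2\ge\frac13\sum_{i\ge2}X_i^2,$$
where $X_i=\sqrt{q_i}\,|\bar g_{P^i}-\bar g_{P^1}|$, and $X_i=0$ if $q_i=0$.

Let $\mathbb E_t$ denote expectation conditional on the history that produces the node $P$ and on the point $t$ chosen at $P$. Let $2\le i\le L-\ell(P)$, put $Q=R^{i-1}$, and suppose that $t\in Q^o$. Then $P^i$ equals each of $Q_0$ and $Q_2$ with probability $1/3$. Independently, it lies on the chosen side with probability $1/2$. By (6.3) and Jensen's inequality,
$$\mathbb E_tX_i\ge\frac1{6i}\,\mathbb E_t\Big(|\langle g\rangle_{Q_0}-\langle g\rangle_{P^1}|+|\langle g\rangle_{Q_2}-\langle g\rangle_{P^1}|\Big)\ge\frac{\Delta'_Qg}{6i}.$$
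Here $i=d(Q,R^1)$. Another application of Jensen's inequality gives
$$\mathbb E_tV_P\gtrsim\Big(\sum_{i\ge2}(\mathbb E_tX_i)^2\Big)^{1/2}\gtrsim S_{R^1}(t).$$
Combining this with (6.2) and $\mathbb E\mu_P=u_{\ell(P)}|P|$, we obtain
$$\mathbb EU\gtrsim\sum_{\ell(P)<L}\ \sum_{R\text{ a child of }P\text{ in }\mathcal D}\ \int_Rw_RS_R .$$
Together with (6.4), this proves the proposition. ∎

### 6.3. Completion of the proof

Consider
$$\Sigma=\sum_{L/2\le\ell(Q)<L}|Q|\,\Delta_Qf\,\Delta'_Qg .$$
By (5.1), $\operatorname{cost}(\Sigma)\gtrsim L/\Lambda$.

Put $M=\lceil(\log L)^4\rceil$. For a given pair $(f,g)$, call $Q$ *regular* if
$$\langle g^2\rangle_Q^{1/2}\le L\langle|g|\rangle_{Q^e}.$$
A regular $Q$ satisfies the hypothesis of Lemma 6.2. By Cauchy–Schwarz, $g$ is also $8L^2$-spread on $Q^e$.

Write $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ according to the following three classes of intervals.

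1. $Q$ is not regular.
2. $Q$ is regular, and for some $c\in\mathbb R$ the function $f-c$ is not $M$-spread on $Q^o$.
3. $Q$ is regular, and $f-c$ is $M$-spread on $Q^o$ for every $c\in\mathbb R$.

**Class 1.** Here $\Delta'_Qg\le2\langle|g|\rangle_{Q^e}\le\frac2L\langle g^2\rangle_Q^{1/2}$. So
$$\Sigma_1\le\frac2L\sum_Q|Q|\,\Delta_Qf\,\langle g^2\rangle_Q^{1/2},$$
with the sum taken over all non-singletons. Each $\Delta_Qf$ is at most an average of increments $|f[I]|$. Lemma 3.1(a) gives $\operatorname{cost}(\Sigma_1)\lesssim1$.

**Class 2.** By Lemma 3.3,
$$\Delta_Qf\le2\langle|f-c|\rangle_{Q^o}\le48\,N_M(f,Q^o)/M.$$
Apply Lemma 6.1 to $g$ and the sets $Q^e$, with spread parameter $8L^2$. This gives
$$\Sigma_2\lesssim\frac{\sqrt{\log L}}M\int|g(s)|\Big(\sum_{Q\ni s,\ \ell(Q)<L}N_M(f,Q^o)^2\Big)^{1/2}ds .$$
Lemma 3.2, with $\nu$ the point mass at $s$ and $r=L$, yields
$$\operatorname{cost}(\Sigma_2)\lesssim\frac{\sqrt{\log L}}M\sqrt{LM}\,\log(2LM)\lesssim\sqrt{\frac L{\log L}} .$$

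**Class 3.** For $R=(a,b]\in\mathcal D$ with $R\ne\Omega$, let $\mathcal Q_R$ consist of the class 3 intervals $Q\subset R$ with $d(Q,R)\ge L^{3/4}$. Define $\tilde S_R$ in the same way as $S_R$, but summing only over $\mathcal Q_R$. Lemma 6.1, applied to $f-f(a)$ and the sets $Q^o$, gives
$$\sum_{Q\in\mathcal Q_R}\frac{|Q|\,\Delta_Qf\,\Delta'_Qg}{d(Q,R)}\lesssim\sqrt{\log M}\int_R|f-f(a)|\,\tilde S_R . \tag{6.5}$$

We have $|f-f(a)|\le w_R+|f[R]|$ and $\tilde S_R\le S_R$. The maximal members of $\mathcal Q_R$ are disjoint and regular, so Lemma 6.2 gives
$$\int_R\tilde S_R\lesssim L^{-3/4}\log L\int_R|g| .$$

Now sum (6.5) over $R\ne\Omega$. Each class 3 interval $Q$ receives total weight
$$\sum_{L^{3/4}\le d\le\ell(Q)+1}\frac1d\gtrsim\log L,$$
because $\ell(Q)\ge L/2$. Therefore
$$\Sigma_3\lesssim\frac{\sqrt{\log M}}{\log L}\sum_{R\ne\Omega}\Big(\int_Rw_RS_R+L^{-3/4}\log L\ |f[R]|\int_R|g|\Big).$$
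By (3.2), $\sum_{R\ne\Omega}|f[R]|\int_R|g|$ has cost at most $L$. Proposition 6.3 then gives
$$\operatorname{cost}(\Sigma_3)\lesssim\frac{\sqrt{\log M}}{\log L}\Big(\sqrt{L\log L}+L^{1/4}\log L\Big)\lesssim\sqrt{\frac{L\log\log L}{\log L}} .$$

Adding the three estimates gives $L/\Lambda\lesssim\sqrt{L\log\log L/\log L}$. That is,
$$\Lambda\gtrsim\sqrt{\frac{L\log L}{\log\log L}} .$$
Since $L=\log_4n$, this is the lower bound for $p=2$. Together with §§2, 4 and 5, it proves the Theorem. ∎
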